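\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sc}{\tilde{\mathfrak{S}}^c}
\newcommand{\KK}{\tilde{K}^c\otimes\overline{\tilde{K}^{\bar c}}}

\title{\bf A short proof of the Swiss-cheese theorem\\
for open-closed field algebras}
\author{Claude}
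\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong showed that an open-closed field algebra over a suitable vertex
operator algebra is an algebra over a $\C$-extension of the Swiss-cheese
partial operad. We give a short proof of this theorem. We exponentiate
the Virasoro Ward identity at all punctures at once to obtain the formal
sewing identity, and deduce its convergence from Laurent's theorem.
One calculation covers the boundary, interior and closed sewings.
We also prove directly that the central factor converges.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A conformal field theory with boundary \cite{C} has both bulk and boundary
fields. Voronov's Swiss-cheese operad \cite{V} records how they can be
inserted into one another. Its conformal version, due to Huang and Kong
\cite{HK1}, is a partial operad $\mathfrak{S}$ of disks with punctures and
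arbitrary analytic local coordinates. The sphere partial operad $K$ of
\cite{H1} acts on it by sewing at interior punctures. For central charge
$c$, the two are replaced by $\C$-extensions $\Sc$ and $\KK$.

In \cite{K2}, Kong defined open-closed field algebras over a vertex
operator algebra $V$ and showed that they are smooth algebras over the
$2$-colored partial operad $\Sc|\KK$. This is the theorem proved here
(Theorem \ref{main}). The axioms of an open-closed field algebra say that
correlation functions compose in standard local coordinates. The theorem
says that they compose in all local coordinates, by an absolutely
convergent series, and with the central factor prescribed by the operad.
The categorical description also given in \cite{K2} is a separate result,
which we neither use nor reprove.

The proof in \cite{K2} is a sketch. It takes the closed sector from
\cite{K1} and asks the reader to adapt Huang's proof of
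\cite[Proposition 5.4.1]{H1} and its extension to intertwining operators
\cite{H2}. That proof develops a calculus of formal sewing identities,
treats several cases with few punctures, and then proceeds by induction on
the number of punctures. A second route to convergence, in every genus, is
due to Gui \cite{G}. It uses sheaves of conformal blocks and differential
equations with simple poles, and assumes $C_2$-cofiniteness (see \cite{L}
for the relation of this condition to hypotheses like those below).
Moriwaki \cite{M1}\cite{M2} proved the convergence and consistency of
iterated bulk and boundary operator product expansions under
$C_1$-cofiniteness. His results concern configurations of points, that is,
standard local coordinates.

Our argument is as follows. Rescale the surfaces that are being sewn in by
parameters $q_i$. To each order in the $q_i$, the uniformizing map is a
rational function on one side of the seams and a polynomial on the other.
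The Ward identity for such functions can be exponentiated, and this turns
the sewing series into an ordinary operator product expansion. The
calculation is the four lines of (\ref{chain}). It needs no case
distinction, no induction on punctures, and no differential equation for
the sewing series.

Several ingredients are borrowed. The plan of comparing a formal series
with a holomorphic function of the sewing parameter, obtained from the
Fischer--Grauert theorem, is Huang's \cite{H1}. Identity (\ref{factor}) is
a version for several punctures of his factorization in the Virasoro
algebra; see also \cite{BHL}. The use of Ward identities goes back to
\cite{BPZ}\cite{TUY}, and the doubling to \cite{C}\cite{HK1}\cite{K2}.
A formula for the central term by Schwarzian derivatives, in the spirit of
(\ref{schwarz}), appears in \cite{G}. Our contribution is the direct
derivation. We take only definitions from \cite{K1}\cite{K2}, and we assume
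none of the sewing theorems above, not even the convergence of Huang's
series $\Gamma$. The one convergence theorem that we quote involves no
local coordinates.

\begin{thm}[Huang \cite{H3}]\label{huang}
Let $V$ be a vertex operator algebra. Suppose that its $\C$-graded
generalized modules are direct sums of irreducible modules, that the
irreducible modules fall into finitely many isomorphism classes, and that
the $\R$-graded ones are $C_1$-cofinite. Then, for intertwining operators
$\Y_i$ and vectors $u',u_i,u$ in $\R$-graded modules, the series
$\langle u',\Y_1(u_1,z_1)\cdots\Y_n(u_n,z_n)u\rangle$ converges absolutely
for $|z_1|>\dots>|z_n|>0$. Its sum continues to a multivalued holomorphic
function on $\{z_i\ne0,\ z_i\ne z_j\}$.
\end{thm}

\begin{ass}
Throughout, $V$ satisfies the hypotheses of Theorem \ref{huang}, as it does
in \cite{K2}. Its central charge is $c$.
\end{ass}

Section 1 collects the properties of correlation functions that we need.
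Section 2 proves the sewing identity for all holomorphic functions with
these properties. Section 3 translates it into the language of operads.

Notation: $\N=\{0,1,\dots\}$, and $\HH$ is the open upper half plane. For a
graded space $W=\bigoplus W_s$, we write $\overline{W}=\prod W_s$ and
$W'=\bigoplus W_s^*$, and $P_s$ is the projection to $W_s$. Convergence and
holomorphy of operators refer to their matrix coefficients. For a Laurent
series $\xi=\sum\xi_nx^{n+1}$ we put $L(\xi)=\sum\xi_nL(n)$. This acts on
$W$ if $\xi$ is a series at $0$, and on $\overline W$ if $\xi$ is a series
at $\infty$.

\section{Open-closed field algebras}

\subsection{Correlation functions}

Fix an open-closed field algebra over $V$ \cite{K2}. It consists of a
conformal full field algebra $V_{cl}$ over $V\otimes V$ and an open-string
vertex operator algebra $V_{op}$ over $V$, with multilinear correlation
functions
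\begin{align*}
m_{cl}(u_1,\dots,u_l;z_1,\dots,z_l)&\in\overline{V_{cl}},\\
m_{cl-op}(u_1,\dots,u_l;v_1,\dots,v_n;z_1,\dots,z_l;r_1,\dots,r_n)
&\in\overline{V_{op}}.
\end{align*}
Here $u_i\in V_{cl}$ and $v_i\in V_{op}$. The $z_i$ are distinct points of
$\C$ in the first line and of $\HH$ in the second, and
$r_1>\dots>r_n\ge0$. We use the following properties. The descriptions of
$V_{op}$, $Y_{op}$ and of $V_{cl}$, $\mathbb{Y}$ in terms of modules and
intertwining operators are from \cite{HK1} and \cite{HK2} respectively.
Everything else is part of the definition.

\begin{enumerate}
\item[(A1)] $V_{op}$ is a $V$-module. $V_{cl}$ is a finite direct sum of
tensor products $W^L\otimes W^R$ of $V$-modules, one summand being
$V\otimes V$. Weights are real and bounded below, weight spaces are
finite-dimensional, and $L^L(0)-L^R(0)$ has integer eigenvalues.

\item[(A2)] Correlation functions are symmetric in the pairs $(u_i,z_i)$.
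With no argument they give the vacuum, and with one argument at $0$ they
give the identity. Translating all points by $a$ multiplies $m_{cl-op}$ by
$e^{aL(-1)}$ and $m_{cl}$ by $e^{aL^L(-1)+\bar aL^R(-1)}$. Dilating all
points by $e^\tau$ conjugates them by $e^{\tau L(0)}$ on $V_{op}$ and
$e^{\tau L^L(0)+\bar\tau L^R(0)}$ on $V_{cl}$. For $m_{cl-op}$, the numbers
$a$ and $\tau$ are real.

\item[(A3)] Replace the argument at a point $p$ by the homogeneous
components of a correlation function with points $y_1,\dots,y_k$, where
$k\ge0$, and sum over the components. The sum converges absolutely to the
correlation function in which $p$ is replaced by $p+y_1,\dots,p+y_k$. This
holds when the closed disc of radius $\max|y_j|$ about $p$ contains no other
point and, if $p$ is an interior point of $m_{cl-op}$, lies in $\HH$.

\item[(A4)] The two-point functions with one point at $0$ are vertex
operators $Y_{op}$, $\mathbb{Y}$ and $\mathbb{Y}_{cl-op}$. The first is an
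intertwining operator. The second is a finite sum of tensor products
$\Y^L(\cdot,z)\otimes\Y^R(\cdot,\bar z)$ of intertwining operators. The
third is the value at $\zeta=\bar z$ of an operator
$\mathbb{Y}_{cl-op}(u;z,\zeta)$. For $|z|>|\zeta|$ this is given on each
summand $W^L\otimes W^R$ by a product
$\Y^{(1)}(u^L,z)\Y^{(2)}(u^R,\zeta)$ of intertwining operators. Products of
the operators $Y_{op}$ and $\mathbb{Y}_{cl-op}$ converge absolutely to
analytic functions when the absolute values of the variables decrease
strictly from each factor to the next.
\end{enumerate}

We extend $m_{cl-op}$ to all real $r_1>\dots>r_n$ by translation. Since $V$
has finitely many irreducible modules, we can choose a finite set
$\Lambda_0\subset\R$, with elements distinct modulo $\Z$, such that
$\Lambda=\Lambda_0+\N$ contains $0$ and all weights occurring in (A1).

\subsection{Doubling and the Ward identity}

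For a finite set $I$, the symbol $W_I$ denotes a space with commuting
Virasoro actions $L_i$ $(i\in I)$ of central charge $c$. We require it to be
a direct sum of finite-dimensional joint eigenspaces of the $L_i(0)$, with
eigenvalues $s\in\Lambda^I$.

Given a map $\alpha:I\to E$ of finite sets, we regard $E$ as a set of planes
and $i\in I$ as a point of the plane $\alpha(i)$. Let
$M_\alpha\subset\C^I$ consist of the $z$ for which different points of the
same plane have different coordinates.

\begin{defn}
A {\it correlator of type $\alpha$} is a multivalued holomorphic function
$A(z):W_I\to\overline{W_E}$ on $M_\alpha$ such that
\begin{align}
\partial_{z_i}A(z)&=A(z)L_i(-1),\label{deriv}\\
L_e(\xi)A(z)&=A(z)\sum_{\alpha(i)=e}L_i\bigl(\xi(z_i+x)\bigr)
\qquad(e\in E,\ \xi\in\mathcal{O}_e).\label{ward}
\end{align}
Here $\mathcal{O}_e$ is the ring of rational functions $\xi(w)$ whose finite
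poles are among the $z_i$ with $\alpha(i)=e$. On the left $\xi$ is expanded
at $\infty$, and on the right at $x=0$.
\end{defn}

A tensor product of correlators is a correlator on the disjoint union of
their planes.

We {\it double} a correlation function as follows. A boundary point $r$ is
kept, with the Virasoro action on $V_{op}$. An interior point $z$ is
replaced by the two points $z$ and $\bar z$, with the actions $L^L$ and
$L^R$. For $m_{cl-op}$ all these points lie in one plane. For $m_{cl}$ there
are two planes, one for the points $z$ and one for the points $\bar z$.

The resulting set $I$ has an involution $i\mapsto\bar i$. We call
$z\in\C^I$ {\it real} if $z_{\bar i}=\overline{z_i}$ for all $i$, and
{\it physical} if it arises by doubling. The physical points form a
connected open subset of the real ones. Note that a holomorphic function on
a connected domain is determined by its values on any nonempty open set of
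real points.

\begin{prop}\label{corr}
Each correlation function is the restriction of a correlator. More
precisely, near each physical point it is the restriction of a unique
branch, and these branches continue into one another along physical paths.
\end{prop}
\pf
First consider a product
$\Phi(z)=\Y_1(\cdot,z_1)\cdots\Y_n(\cdot,z_n)\one$ of intertwining
operators. It satisfies (\ref{deriv}). It suffices to check (\ref{ward})
for $\xi=w^k$ with $k\ge0$ and for $\xi=(w-z_j)^k$ with $k<0$. The Jacobi
identity for the conformal vector $\omega$ gives
\[
L(\xi)\Y_i(u,z_i)-\Y_i(u,z_i)L(\xi)=\Y_i\bigl(L(\xi(z_i+x))u,z_i\bigr),
\]
where $\xi$ is expanded just outside the circle $|w|=|z_i|$ in the first
term and just inside it in the second. Move $L(\xi)$ through all the
factors. At the end $\xi$ is expanded at $0$, where it is regular, so
$L(\xi)\one=0$. This proves (\ref{ward}) as an identity of formal series in
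the $z_i$. By Theorem \ref{huang} it is an identity of functions, and it
persists under continuation. The case $\xi=1$ gives
$\Phi(z)=e^{-aL(-1)}\Phi(z+a)$, which continues $\Phi$ across the
hyperplanes $z_i=0$. So $\Phi$ is a correlator.

Now take a correlation function whose points, before doubling, have
distinct nonzero absolute values, with all $r_i>0$. Repeated use of (A3)
with $p=0$ writes it as a product of vertex operators applied to the
vacuum. By (A4), near this configuration it is the restriction of a branch
of a finite sum of functions $\Phi$, or of tensor products of two of them.
Every physical configuration has a translate of this kind. By (A2), the
correlation function is therefore the restriction of a branch of a
correlator near every physical point. These branches are determined by
their real values, so they patch together.
\epf

We call these the {\it physical branches}.

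\subsection{Standard local coordinates}

A {\it tube} is a set $T=\{\tau\in\C^I\mid\mathrm{Re}\,\tau_i<b_i\}$. On a
tube we write $q_i=e^{\tau_i}$ and $q^s=e^{\sum s_i\tau_i}$. Let $\sigma_i$
be the shift of $\tau_i$ by $2\pi\sqrt{-1}$, and put
$f(X)=\prod_{t\in\Lambda_0}(X-e^{2\pi\sqrt{-1}\,t})$.

\begin{lemma}\label{laurent}
Let $G$ be holomorphic on $O\times T$, where $O$ is a ball or a point. If
$f(\sigma_i)G=0$ for all $i$, then $G$ has a unique absolutely and locally
uniformly convergent expansion
\[
G=\sum_{s\in(\Lambda_0+\Z)^I}G_s\,q^s
\]
with coefficients holomorphic on $O$. Consequently, an expansion of this
form that holds on a smaller tube holds on all of $T$.
\end{lemma}
\pf
The $\sigma_i$ commute and $f$ has simple roots, so $G$ is uniquely a finite
sum of joint eigenfunctions. Each has the form $q^tG^t$, with
$t\in\Lambda_0^I$ and $G^t$ single-valued on a product of punctured discs.
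Expand the $G^t$ in Laurent series. For the last assertion, the equations
$f(\sigma_i)G=0$ hold on the smaller tube, hence on $T$, and the two
expansions agree by uniqueness.
\epf

Let $A:W_I\to\overline{W_E}$, $B:W_J\to\overline{W_I}$ and
$C:W_J\to\overline{W_E}$ be correlators of types $\alpha:I\to E$,
$\beta:J\to I$ and $\alpha\beta$. Put
$(z+qy)_j=z_{\beta(j)}+q_{\beta(j)}y_j$. The symbol $q^{L(0)}$ means
$\prod_iq_i^{L_i(0)}$ on $W_I$ and $\prod_jq_{\beta(j)}^{L_j(0)}$ on $W_J$.
We say that $C$ is the {\it composite} of $A$ and $B$ at a point of
$M_\alpha\times M_\beta$ if, for specified branches,
\begin{equation}\label{ope}
C(z+qy)\,q^{L(0)}=\sum_{s\in\Lambda^I}q^sA(z)P_sB(y),
\end{equation}
with absolute and locally uniform convergence for $(z,y)$ in a ball about
that point and $\tau$ in some tube.

\begin{prop}\label{standard}
Let $A$ be a correlation function. For each of its arguments choose a
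correlation function that can be inserted there, and let $B$ be their tensor
product. Let $C$ be the correlation function of the same kind as $A$ that
has all the arguments of $B$. Then, for the physical branches, $C$ is the
composite of $A$ and $B$ at every physical point whose boundary coordinates
are nonnegative.
\end{prop}
\pf
For a small ball $O$ and a small tube $T$, the left side of (\ref{ope}) is a
holomorphic function $G$ on $O\times T$. At real points it is given by the
correlation function itself. Restrict for the moment to real $(z,y)$ with
positive boundary coordinates; these form a nonempty open set of real
points of $O$.

One argument of $A$ accounts for one or two of the variables $\tau_i$. Fix
real values of all the other variables. By (A2) and (A3), $G$ is an
absolutely convergent series in the corresponding $q_i$, with exponents in
$\Lambda$, when these $\tau_i$ form a real vector and the $|q_i|$ are small.
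Since $\Lambda$ is bounded below, this series converges on a tube, and it
represents $G$ there. Hence $f(\sigma_i)G=0$ for these real values of the
other variables, and therefore identically.

Lemma \ref{laurent} now gives an expansion in all the $q_i$ together. Its
coefficients can be computed by expanding in one argument after another. By
(A2) and (A3) they equal $A(z)P_sB(y)$ at the real points considered, and
hence on all of $O$.
\epf

\section{Sewing of correlators}

\subsection{Changes of coordinates}

For a change of coordinate $g=e^{\xi\,d/dx}x$, put $U(g)=e^{L(\xi)}$. For a
family $g=(g_i)$, put $U(g)=\prod_iU_i(g_i)$, where $U_i$ is defined using
$L_i$. Up to a central term, $[L(\xi),L(\eta)]=L(\xi'\eta-\xi\eta')$. So,
whenever the Baker--Campbell--Hausdorff formula applies, $U(g_1)U(g_2)$ is a
scalar multiple of $U(g_1\circ g_2)$. The scalar is $1$ if only the $L(n)$
with $n\ge-1$, or only those with $n\le-1$, are involved.

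Two cases are familiar. Germs $g=ax+O(x^2)$ at $0$, with a chosen value of
$\log a$, act on $W$, and $U(ax)=a^{L(0)}$. Germs $g=x+O(1)$ at $\infty$ act
on $\overline W$, and by transposition on $W'$. In both cases $U$ is a
representation. On vectors of bounded weight in $W$ or $W'$, it depends
holomorphically on finitely many coefficients of $g$ and on $\log a$.

We also need formal families. Let $\q$ be the maximal ideal of
$\C[[q]]=\C[[q_i\mid i\in I]]$, and let
$W\{q\}=\prod_{s\in\Lambda^I}Wq^s$. Suppose that $g\equiv x$ modulo $\q$ and
that its coefficients in $q$ are Laurent series at $0$, or at $\infty$. Then
$g$ determines $\xi\equiv0$ order by order, and $U(g)$ acts on $W\{q\}$, or
on $\overline W\{q\}$. For a holomorphic family of germs of either familiar
kind that equals $x$ at $q=0$, Taylor expansion in $q$ commutes with $U$.

One group contains all the coordinate changes that occur at a seam. Let
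$\mathfrak m$ be the maximal ideal of the power series ring in $x$ and the
$q_i/x$, and put
\[
\G=x(1+\mathfrak m),\qquad \G_+=\G\cap\C[[x,q]].
\]
These are groups under composition. The derivations in
$x\mathfrak m\,d/dx$ map $\mathfrak m^k$ into $\mathfrak m^{k+1}$, and
$\xi\mapsto e^{\xi\,d/dx}x$ is a bijection from $x\mathfrak m$ to $\G$. Since
$q_i=x\cdot(q_i/x)$, the group $\G_+$ consists of the series in $\C[[x,q]]$
that have the form $x+O(x^2)$ at $q=0$.

\begin{lemma}\label{bch}
For $g\in\G$, the operator $U(g)$ is defined on $W\{q\}$. We have
$U(g_1)U(g_2)=\kappa\,U(g_1\circ g_2)$, where $\kappa\in1+\q$ depends only on
$c$, $g_1$ and $g_2$. On $\G_+$ we have $\kappa=1$.
\end{lemma}
\pf
The operators that occur are $q^\mu L(n)$ with $n\ge-|\mu|$ and
$(\mu,n)\ne0$, together with central elements $q^\mu$ with $\mu\ne0$. Give
them the degrees $n+2|\mu|$ and $2|\mu|$. They span a positively graded Lie
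algebra with finite-dimensional homogeneous pieces. A product of total
degree $d$ and total exponent $\mu$ lowers weights by $d-2|\mu|$. For fixed
$\mu$, it therefore kills a given vector once $d$ is large. Thus the
exponential and Baker--Campbell--Hausdorff series are finite in each
coefficient. On $\G_+$, only the $L(n)$ with $n\ge-1$ occur.
\epf

\begin{lemma}\label{expward}
Let $A$ be a correlator of type $\alpha$, and let $z\in M_\alpha$.
\begin{enumerate}
\item[(i)] Let $F_e\in w+\q\,\mathcal{O}_e[[q]]$ for $e\in E$, and put
$F_{z_i}(x)=F_{\alpha(i)}(z_i+x)-z_i$. Then
\[
U(F)A(z)=A(z)U(F_z).
\]
\item[(ii)] Let $g_i\in\G_+$ and $h_i=g_i(0)\in\q$ for $i\in I$. Then
\[
A(z)U(g)=A(z+h)U(g-h),
\]
where $A(z+h)$ stands for its Taylor series.
\end{enumerate}
\end{lemma}
\pf
For (i), write $F_e=e^{\xi\,d/dw}w$ with $\xi\in\q\,\mathcal{O}_e[[q]]$. Then
$F_{z_i}=e^{\xi(z_i+x)\,d/dx}x$. Exponentiate (\ref{ward}), noting that the
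terms on its right side commute. For (ii), Lemma \ref{bch} gives
$U_i(g_i)=e^{h_iL_i(-1)}U_i(g_i-h_i)$. Now apply (\ref{deriv}).
\epf

\subsection{Sewing equations}

A {\it framed configuration} $Q=(\theta_e;z_i,\phi_i)$ of type $\alpha$
consists of a point $z\in M_\alpha$, germs $\theta_e=w+O(1)$ at $\infty$, and
invertible germs $\phi_i$ at $0$ with $\phi_i(0)=0$ and a chosen value of
$\log\phi_i'(0)$. We think of $z_i+\phi_i$ as the inverse of the local
coordinate at $z_i$. For a branch of a correlator $A$ at $z$, put
\begin{equation}\label{nu}
\nu_A(Q)=U(\theta)A(z)U(\phi).
\end{equation}

Let $R=(\psi_i^{-1};y_j,\chi_j)$ be a framed configuration of type
$\beta:J\to I$. We say that $Q$ and $R$ {\it can be sewn} if there are radii
$\varrho_i>0$ with the following properties.
\begin{itemize}
\item The map $z_i+\phi_i$ is univalent near the disc $|x|\le\varrho_i$, and
the images of these discs in any one plane are disjoint.
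\item The map $\psi_i$ is univalent near $\varrho_i\le|x|\le\infty$, and
there it omits the points $y_j$ with $\beta(j)=i$.
\end{itemize}
The sewing $Q\infty R$ is obtained by removing the interiors of these images
and identifying $z_i+\phi_i(x)$ with $\psi_i(x)$ on $|x|=\varrho_i$.

From now on we normalize $\phi_i'(0)=1$ and put
$Q_q=(\theta_e;z_i,\phi_i(q_ix))$. Every framed configuration has the form
$Q_q$, and $\nu_A(Q_q)=\nu_A(Q)q^{L(0)}$. Suppose that $Q_{q^0}$ and $R$ can
be sewn. After we dilate the $i$-th plane of $R$ by $q_i$, the sewing of
$Q_q$ and $R$ identifies $z_i+\phi_i(x)$ with
\[
\psi_i^q(x)=q_i\psi_i(x/q_i).
\]
This function is holomorphic in $q$, and it equals $x$ when $q_i=0$.
Replace $\varrho_i$ by $|q_i^0|\varrho_i$, and let $D_i$ be the image of
$|x|\le\varrho_i$ under $z_i+\phi_i$. There is an open polydisc $\Delta$,
centered at $0$ and containing $q^0$, such that for all $q\in\Delta$ the map
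$\psi_i^q$ is univalent on a fixed neighborhood of $|x|\ge\varrho_i$ and
omits the points $q_iy_j$ there.

For each $e\in E$, gluing along annuli about the circles $|x|=\varrho_i$
thus produces a proper holomorphic submersion over all of $\Delta$, whose
fibers are spheres. The Fischer--Grauert theorem \cite{FG} says that a
proper holomorphic submersion with mutually isomorphic fibers is locally
trivial. Hence the unique global coordinate of the form $w+O(1/w)$ at
$\infty$ depends holomorphically on $q$. Denote it by $F_e$ outside the discs
$D_i$, and by $z_i+H_i$ on the closed domain bounded by the curve
$\psi_i^q(\{|x|=\varrho_i\})$. These maps are univalent on slightly larger
domains, and
\begin{equation}\label{sew}
F_{\alpha(i)}\bigl(z_i+\phi_i(x)\bigr)=z_i+H_i\bigl(\psi_i^q(x)\bigr)
\qquad\text{near }|x|=\varrho_i.
\end{equation}
At $q=0$ we have $F_e=w$ and $H_i=\phi_i$. When all $q_i\ne0$,
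\begin{equation}\label{sewn}
Q_q\infty R=\bigl(\theta_e\circ F_e^{-1};\ Z_j,\ q_i\,k_j\circ\chi_j\bigr),
\end{equation}
where $i=\beta(j)$ and
\[
Z_j=z_i+H_i(q_iy_j),\qquad
k_j(x)=\frac{H_i(q_iy_j+q_ix)-H_i(q_iy_j)}{q_i}.
\]
The germs $k_j$ are holomorphic in $q\in\Delta$ and equal $x$ at $q=0$. We
choose $\log k_j'(0)$ to vanish at $q=0$.

\begin{lemma}\label{taylor}
As Taylor series in $q$, we have $F_e\in w+\q\,\mathcal{O}_e[[q]]$ and
$H_i\in\G_+$. Moreover $F_{z_i}\circ\phi_i=H_i\circ\psi_i^q$ in $\G$.
\end{lemma}
\pf
The Taylor coefficients of $H_i$ are holomorphic near $|x|\le\varrho_i$, and
the constant one is $\phi_i$. So $H_i\in\G_+$. The series $\psi_i^q/x$ is a
power series in $q_i/x$ with constant term $1$, so $\psi_i^q\in\G$. Each
Taylor coefficient of the right side of (\ref{sew}) therefore extends
meromorphically to $|x|\le\varrho_i$, with no pole except at $0$. By
(\ref{sew}), each Taylor coefficient of $F_e$ extends to every $D_i$ in its
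plane, with no pole except at $z_i$. So it belongs to $\mathcal{O}_e$.
Expanding (\ref{sew}) at $x=0$ gives the last assertion.
\epf

Lemmas \ref{bch} and \ref{taylor} give the identity
\begin{equation}\label{factor}
U(F_z)\,U(\phi)\,U(\psi^q)^{-1}=\lambda\,U(H)\qquad\text{on }W_I\{q\}.
\end{equation}
The series $\lambda\in1+\q$ depends only on $c$, $z$, $\phi$ and $\psi$. We
shall also use the identity
\begin{equation}\label{scale}
U(\psi^q)^{-1}q^{L(0)}=q^{L(0)}U(\psi)^{-1}
\end{equation}
of maps $\overline{W_I}\to W_I\{q\}$. It follows from
$L(n)q^{L(0)}=q^nq^{L(0)}L(n)$.

\subsection{The central factor}

Because $\lambda$ does not depend on the module, we can compute it in the
universal Virasoro vertex operator algebra of central charge $c$. Let $A_0$
be the correlator that is given in each plane by the rational functions
$Y(u_1,z_1)\cdots Y(u_n,z_n)\one$ of this algebra. Let $\one'$ be the dual
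vacuum. It annihilates the image of $L(n)$ for $n<0$.

\begin{lemma}\label{central}
The series $\lambda$ converges absolutely on $\Delta$, and
\begin{equation}\label{vac}
\lambda=\langle\one',A_0(z)\,\mathbf u\rangle,\qquad
\mathbf u=U(\phi)\,q^{L(0)}U(\psi)^{-1}\one^{\otimes I}.
\end{equation}
\end{lemma}
\pf
Both sides of (\ref{vac}) are products over the planes, so we may assume
that there is one plane. The operator $U(H)$ fixes $\one^{\otimes I}$. Hence
(\ref{factor}) and (\ref{scale}) give
$U(F_z)\mathbf u=\lambda\,\one^{\otimes I}$. Since $\one'$ is fixed by $U(F)$,
Lemma \ref{expward}(i) gives (\ref{vac}).

Repeat this with $\omega$ inserted at an additional point $w$. Putting
$F_w(x)=F(w+x)-w$, we get
\begin{equation}\label{onept}
\langle\one',A_0(w,z)(\omega\otimes\mathbf u)\rangle
=\lambda\,\langle\one',U(F_w)\omega\rangle
=\frac{c}{12}\,\{F,w\}\,\lambda,
\end{equation}
where $\{F,w\}$ is the Schwarzian derivative. To check the last equality,
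write $F_w=h+a\,e^{(b_1x^2+b_2x^3+\cdots)d/dx}x$. Its Schwarzian derivative
at $0$ is $6b_2$, while
$U(F_w)\omega=e^{hL(-1)}a^{L(0)}(\omega+\frac c2b_2\one)$.

Define a holomorphic function $\eta_i$ near $D_i-z_i$ by
$\eta_i(\phi_i(x))=x\phi_i'(x)$. Then
$U_i(\phi_i)L_i(0)=L_i(\eta_i)U_i(\phi_i)$, so
$q_i\partial_{q_i}\mathbf u=L_i(\eta_i)\mathbf u$. By the associativity of
vertex operators, applying $L_i(\eta_i)$ amounts to inserting $\omega$ at
$w$, multiplying by $\eta_i(w-z_i)$, and taking the residue at $w=z_i$. Thus
(\ref{vac}) and (\ref{onept}) give
\begin{equation}\label{schwarz}
q_i\,\partial_{q_i}\log\lambda
=\frac{c}{12}\cdot\frac{1}{2\pi\sqrt{-1}}
\oint_{\partial D_i}\eta_i(w-z_i)\,\{F,w\}\,dw
\end{equation}
as power series in $q$. The right side is holomorphic on $\Delta$, because
$F$ is univalent near $\partial D_i$. So the power series
$\sum_iq_i\partial_{q_i}\log\lambda$ converges absolutely on $\Delta$.
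Dividing the coefficient of $q^\mu$ by $|\mu|$, we see that $\log\lambda$
does too.
\epf

\subsection{The sewing identity}

\begin{prop}\label{sewing}
Suppose that $C$ is the composite of $A$ and $B$ at $(z,y)$, and let $Q$,
$R$ and $\Delta$ be as above. For every $\tau$ with $q=e^\tau\in\Delta$,
\begin{equation}\label{sewid}
\sum_{s\in\Lambda^I}\nu_A(Q_q)\,P_s\,\nu_B(R)=\lambda(q)\,\nu_C(Q_q\infty R),
\end{equation}
and the multiple series converges absolutely. The branch of $C$ is obtained
from the one in (\ref{ope}) by continuation in $\tau$.
\end{prop}
\pf
By (\ref{nu}) and (\ref{sewn}), both sides begin with $U(\theta)$ and end
with $U(\chi)$. These operators preserve $W_E'$ and $W_J$ respectively, so
we may drop them. The right side then becomes
\[
G=\lambda\,U(F)^{-1}C(Z)\,q^{L(0)}U(k).
\]
By Lemma \ref{central}, this is holomorphic on the whole tube
$T=\{\tau\mid e^\tau\in\Delta\}$.

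For $q$ near $0$, put
\[
h_i=H_i(0),\qquad \tilde H_i(w)=\frac{H_i(q_iw)-h_i}{q_i},\qquad
y_j'=\tilde H_{\beta(j)}(y_j).
\]
These are holomorphic in $q$, with $h=0$ and $y'=y$ at $q=0$. We have
\[
Z=z+h+qy',\qquad \tilde H_{\beta(j)}(y_j+x)=y_j'+k_j(x).
\]
The term of degree $n$ in $\tilde H_i(w)$ is divisible by $q_i^{n-1}$, so
$\tilde H_i\in w+\q\,\C[w][[q]]$. As in (\ref{scale}), we have
$U(H-h)q^{L(0)}=q^{L(0)}U(\tilde H)$.

We now compute the left side of (\ref{sewid}) as a formal series in $q$.
Each coefficient of each matrix element below is a finite sum.
\begin{equation}\label{chain}
\begin{aligned}
&A(z)\,U(\phi)\,q^{L(0)}U(\psi)^{-1}B(y)\\
&\qquad=U(F)^{-1}A(z)\,U(F_z)U(\phi)U(\psi^q)^{-1}q^{L(0)}B(y)\\
&\qquad=\lambda\,U(F)^{-1}A(z)\,U(H)\,q^{L(0)}B(y)\\
&\qquad=\lambda\,U(F)^{-1}A(z+h)\,q^{L(0)}U(\tilde H)\,B(y)\\
&\qquad=\lambda\,U(F)^{-1}A(z+h)\,q^{L(0)}B(y')\,U(k).
\end{aligned}
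\end{equation}
The first step is Lemma \ref{expward}(i) for $A$, together with
(\ref{scale}). The second is (\ref{factor}). The third is Lemma
\ref{expward}(ii) for $A$. The fourth is both parts of Lemma \ref{expward}
for $B$.

By (\ref{ope}), a matrix coefficient of $C(z+qy)q^{L(0)}$ is a finite sum
$\sum_{t\in\Lambda_0^I}q^tC_t(z,y,q)$. The functions $C_t$ are holomorphic in
all variables, including at $q=0$. We obtain $G$ by substituting $z+h$ and
$y'$ for $z$ and $y$ and applying $\lambda U(F)^{-1}$ and $U(k)$. All of these
are holomorphic at $q=0$, and on given vectors the two operators take values
in fixed finite-dimensional spaces. Since Taylor expansion commutes with
these operations, the last line of (\ref{chain}) is an expansion of $G$ that
converges absolutely on some tube. By Lemma \ref{laurent}, it converges
absolutely to $G$ on all of $T$.
\epf

\section{Operadic formulation}

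\subsection{The Swiss-cheese partial operad and its extension}

We recall the operads from \cite{H1}\cite{HK1}\cite{K2}. An element of $K$
is the conformal class of a sphere with one outgoing puncture and finitely
many ordered incoming punctures, each with a germ of local coordinate. An
element of $\mathfrak S$ is the class of a disk with one outgoing boundary
puncture and finitely many ordered incoming boundary and interior punctures,
again with local coordinates.

Disks are sewn in at boundary punctures and spheres at interior punctures.
To sew, one removes coordinate discs or half-discs that contain no other
puncture, and identifies the two coordinates by an inversion. A substitution
$\gamma(Q;R_1,\dots,R_n)$ sews a surface in at every incoming puncture of
$Q$. It is defined when the discs removed from $Q$ can be chosen disjoint
(see Remark \ref{successive}). A single sewing is the case in which all but
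one of the $R_a$ are identities.

Represent the surface as the closure of $\HH$ or as the Riemann sphere, with
the outgoing puncture at $\infty$. Let $\theta$ be the outgoing coordinate
followed by the inversion, and require $\theta=w+O(1)$. This fixes the
representative up to translation. Adjoining the complex conjugates of the
interior punctures and of their coordinates gives a framed configuration
$\delta(Q)$, which has one plane for a disk and two for a sphere. We choose
the logarithms of the numbers $\phi_i'(0)$ so that they form a real vector.

The extensions $\tilde K^c$, $\Sc$ and $\KK$ are line bundles with canonical
nonvanishing sections, all of which we denote by $Q\mapsto[Q]$. In
$\tilde K^c$, sewing $[R]$ to $[Q]$ at one puncture gives
$e^{c\Gamma}[Q\infty R]$. Huang's series $\Gamma$ is the central term that
appears when $U(\phi)U(\psi)^{-1}$ is normally ordered \cite{H1}. Here
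$\phi$ belongs to that puncture of $Q$, and $\psi^{-1}$ to the outgoing
puncture of $R$. Taking the vacuum coefficient, this says that
\begin{equation}\label{gamma}
e^{c\Gamma}=\sum_{s\in\N}\langle\one',U(\phi)P_sU(\psi)^{-1}\one\rangle .
\end{equation}
In $\Sc$ and $\KK$, sewing is carried out on the doubles. A boundary sewing
contributes one factor (\ref{gamma}), and an interior sewing contributes
two, one for the puncture and one for its conjugate. So a substitution
multiplies the canonical section by the product of the factors obtained by
sewing at the points of $\delta(Q)$ one after another.

\begin{lemma}\label{cocycle}
Suppose that the framed configurations $Q_{q^0}$ and $R$ can be sewn. The
product of the factors (\ref{gamma}) obtained by sewing at one point after
another is $\lambda(q^0)$.
\end{lemma}
\pf
Neither number depends on the finite points of $R$, so we delete them. By
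Lemma \ref{central},
\[
\lambda(q^0)=\sum_{s}\bigl\langle\one',
\nu_{A_0}(Q_{q^0})\,P_s\,U(\psi)^{-1}\one^{\otimes I}\bigr\rangle ,
\]
with absolute convergence. We may therefore sum over one index $s_i$ at a
time.

Apply Proposition \ref{sewing} to $A_0$, sewing the $i$-th plane of $R$ at
the point $i$ and the identity configuration $(w;0,x)$ at every other point.
In this situation (\ref{ope}) is just Taylor's theorem together with
$Y(\one,z)=\mathrm{id}$. By (\ref{vac}), the central factor is
(\ref{gamma}). So the sum over $s_i$ performs the sewing at $i$ and
multiplies by $e^{c\Gamma}$. After the last step no finite point is left,
and the remaining matrix coefficient is
$\langle\one',U(\theta)\one\rangle=1$.
\epf

\subsection{Smooth $\Sc|\KK$-algebras}

Let $Q$ be a disk or a sphere, with $\delta(Q)=(\theta;z,\phi)$. Let $m$ be
the physical branch of the corresponding function $m_{cl-op}$ or $m_{cl}$,
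with the boundary arguments arranged in the order of their punctures. For
$t\in\C$, define
\begin{equation}\label{def-nu}
\nu(t[Q])=t\,U(\theta)\,m(z)\,U(\phi).
\end{equation}
This does not depend on the representative, by translation covariance. It
does not depend on the logarithms, because $L^L(0)-L^R(0)$ is integral. In
the notation of \cite{K2}, we have $U(\theta)=e^{-L_-(B^{(0)})}$ and
$U(\phi_i)=e^{-L_+(A^{(i)})}(a_0^{(i)})^{-L(0)}$, and similarly at boundary
punctures. So (\ref{def-nu}) is the map considered in \cite{K1}\cite{K2}.

\begin{thm}[Kong]\label{main}
The maps (\ref{def-nu}) make $V_{op}|V_{cl}$ a smooth
$\R_+|\C^\times$-rescalable algebra over $\Sc|\KK$. That is:
\begin{enumerate}
\item The weight spaces are finite-dimensional and the weights are bounded
below. The map $\nu$ preserves identities and permutations, and the
rescaling groups act through the gradings.
\item The matrix coefficients of $\nu$ are linear on the fibers and smooth
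on the base.
\item Whenever a substitution
$\tilde\gamma(\tilde Q;\tilde R_1,\dots,\tilde R_n)$ in $\Sc$ or $\KK$ is
defined,
\[
\nu\bigl(\tilde\gamma(\tilde Q;\tilde R_1,\dots,\tilde R_n)\bigr)
=\sum_{s_1,\dots,s_n}\nu(\tilde Q)
\bigl(P_{s_1}\nu(\tilde R_1)\otimes\dots\otimes P_{s_n}\nu(\tilde R_n)\bigr),
\]
and the multiple series converges absolutely. Here $s_a$ is a weight at a
boundary puncture and a pair of weights at an interior puncture.
\end{enumerate}
\end{thm}
\pf
Part 1 follows from (A1), (A2) and (\ref{def-nu}). For part 2, a matrix
coefficient involves only finitely many coefficients of the local
coordinates. It is real analytic in these, and by Proposition \ref{corr} it
is real analytic in the punctures as well.

For part 3 we may take $\tilde Q=[Q]$ and $\tilde R_a=[R_a]$, with
representatives whose boundary punctures are nonnegative. Write
$\delta(Q)=Q'_{q^0}$, where $Q'$ is normalized as in Section 2.2 and
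$q^0=e^{\tau^0}$ with $\tau^0$ real. Let $R$ be the disjoint union of the
$\delta(R_a)$. Its planes correspond to the points of $\delta(Q)$.
Reflecting the discs used in the substitution shows that $Q'_{q^0}$ and $R$
can be sewn. We choose the radii and $\Delta$ to be invariant under
$i\mapsto\bar i$. By Propositions \ref{corr} and \ref{standard}, Proposition
\ref{sewing} applies to the correlation functions $A$, $B$, $C$ that belong
to $Q$, to the $R_a$, and to their substitution.

For real $\tau$, complex conjugation induces an antiholomorphic involution
of the glued surface. The normalized global coordinate is unique, so the
involution is complex conjugation in that coordinate too. Hence
$Q'_q\infty R$ is the double of the surface obtained by sewing the $R_a$ to
$Q$, with the coordinates of $Q$ rescaled. In particular, its points are
physical and its logarithms form a real vector.

The branch of $C$ in (\ref{sewid}) is the physical one when $\tau$ is real
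and $q$ is small. The real points of the tube form a convex set, so by
Proposition \ref{corr} it is the physical one at $\tau^0$. At $\tau=\tau^0$,
the left side of (\ref{sewid}) is the series in part 3, and the right side
is $\lambda(q^0)\,\nu([\gamma(Q;R_1,\dots,R_n)])$. By Lemma \ref{cocycle},
this is $\nu(\tilde\gamma([Q];[R_1],\dots,[R_n]))$.
\epf

\begin{rema}\label{successive}
Several sewings may be possible one after another even though their discs
cannot be chosen disjoint. Repeated use of Theorem \ref{main} then expresses
the value of $\nu$ as an iterated series. So the formula in part 3 still
holds whenever the multiple series converges absolutely. Without
disjointness it need not do so. For $c\ne0$, the two-point function of
$\omega$ at $1+a$ and $b$ has vacuum component $\frac c2(1+a-b)^{-4}$. Its
expansion in powers of $a$ and $b$ does not converge absolutely at
$a=-b=0.9$, although the corresponding sewings at $1$ and $0$ can be
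performed in succession.
\end{rema}

\end{document}
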